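\documentclass[twoside,11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\A{{\mathcal A}}
\def\T{{\mathcal T}}
\def\Sk{{\mathcal S}}
\def\I{{\mathcal I}}
\def\J{{\mathcal J}}
\def\om{\omega}
\def\ph{\varphi}
\def\ep{\varepsilon}
\def\seq{\subseteq}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vol}{vol}

\begin{document}
\title[Invariant measures without recognizability]
{Invariant measures for tiling substitutions without recognizability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cortez and Solomyak proved that the finite invariant measures of a
non-primitive self-affine tiling system live on its minimal components, and
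that, under a ``non-periodic border'' condition, each maximal component
carries a locally finite ergodic measure, unique up to scaling. We give short
proofs of both theorems and remove the border condition. We also recover
their classification of ergodic measures that are positive and finite on the
cylinder of a tile. The main step shows that every locally finite invariant
measure dominates a definite multiple of one particular measure. It follows by
integrating an inequality valid for each single tiling, and needs neither
recognizability nor an ergodic theorem.
\end{abstract}
\maketitle

\section{Introduction}

Let $\A$ be a finite set of prototiles in $\R^d$ and let $\ph$ be an
expansive linear map. A {\em tile substitution} $\om$ cuts each set
$\ph(\supp A)$, $A\in\A$, into translates of prototiles. Iteration produces
the patches $\om^n(A)$, and the tilings that look locally like these patches
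form the {\em tiling space} $X$, on which $\R^d$ acts by translations. Our
standing hypotheses are those of Cortez and Solomyak \cite{CS}: the space $X$
satisfies the finite pattern condition, and every prototile occurs in some
tiling of $X$. Section 2 has the precise definitions.

Write $D\preceq A$ if a translate of the prototile $D$ occurs in $\om^n(A)$
for some $n\ge0$. This preorder splits $\A$ into partially ordered
{\em classes}. After passing to a power of $\om$, the diagonal block of the
substitution matrix belonging to each class is primitive or $[0]$. On a
minimal class $\om$ restricts to a primitive substitution, whose tiling space
is a {\em minimal component} of $X$. The first main result of \cite{CS} is the
following.

\medskip
\noindent{\bf Theorem A.} {\em Every finite invariant measure on $X$ is
carried by the union of the minimal components. In particular, an ergodic
one is carried by a single minimal component.}
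\medskip

Here ``carried by'' means that the complement is null. The second main result
concerns the other end of the order. For a class $\alpha$, let $Y_\alpha$ be
the open invariant set of tilings having a tile of class $\alpha$. When
$\alpha$ is maximal, $Y_\alpha$ is called a {\em maximal component}.

\medskip
\noindent{\bf Theorem B.} {\em Let $Y_\alpha$ be a maximal component. Up to
scaling, it carries exactly one ergodic invariant measure for which each point
of $Y_\alpha$ has an open neighborhood of positive finite measure. Moreover,
every invariant measure carried by $Y_\alpha$ and finite on some non-empty
open subset of $Y_\alpha$ is a multiple of this one.}
\medskip

In \cite{CS}, Theorem B is proved under an additional geometric hypothesis,
the non-periodic border condition. That hypothesis yields recognizability, that
is, uniqueness of the preimage under $\om$ for the relevant tilings.
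Recognizability gives nested Kakutani--Rokhlin partitions of a transversal.
The measure is built on these by Carath\'eodory's method and is then
transferred to $X$. Theorem A is derived there from the pointwise ergodic
theorem, the asymptotics of reducible matrices, and the fact that tiles of a
primitive substitution have boundaries of measure zero.

None of these tools is used below. We obtain a measure $\nu$ as a limit of
normalized orbit integrals against a continuous bump function stretched by
$\ph^n$. The stretched bump varies slowly, so $\nu$ is invariant. Next, in any
tiling, a tile of class $\alpha$ forces a copy of the patch $\om^n(A)$ used in
this construction to lie nearby on the scale $\ph^n$. Integrating this
observation against a locally finite invariant measure $\mu$ gives
\[
\mu\ \ge\ \delta\,\mu(K)\,\nu,
\]
with a compact set $K$ and a constant $\delta>0$ independent of $\mu$.
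Uniqueness follows on subtracting from $\mu$ the largest possible multiple of
$\nu$. Preimages under $\om$ serve only to verify an inequality in which they
do not appear, so they need not be unique, or even measurably chosen.

\medskip
{\bf Remarks.} 1. The argument applies to non-maximal classes as well. In
Theorem~\ref{th-class} we deduce the classification that concludes
\cite[Section 5]{CS}, without its recognizability hypotheses. We do not
reprove the recognizability theorems of \cite{CS}. They have been extended
by Walton \cite{Wa}, who showed that every non-periodic tiling has a unique
preimage. Theorem B also covers systems in which no tiling has a unique
preimage, see Example~\ref{ex-stripes}.

2. We know of no earlier proof of Theorem B other than that in \cite{CS}. For
one-dimensional symbolic substitutions, infinite invariant measures were
studied in \cite{Fi,Yu,BKMS,HY}. The closest statement is that of Hama and
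Yuasa \cite{HY}, who prove uniqueness of Radon measures on locally compact
pieces of certain substitution subshifts, by counting words rather than by
using Bratteli diagrams. Finite measures for symbolic substitutions with
periodic points are treated in \cite{BHL}.

3. The devices we use have classical sources. The construction of $\nu$ is a
weighted form of Krylov--Bogolyubov averaging. Comparing renormalized pieces
of orbits is familiar from unique ergodicity proofs for horocycle foliations
\cite{BM}, an analogy already noted in \cite{CS}, and for linearly repetitive
systems \cite{Du,LP}. Deducing uniqueness from a uniform minorization is the
idea behind Doeblin's condition for Markov chains.

\medskip
Section 2 collects definitions and elementary facts. Theorem A is proved in
Section 3. Theorem B is proved in Sections 4.1--4.3, and the classification
in Section 4.4. Section 5 contains two examples.

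\section{Preliminaries}

\subsection{Tilings and tile substitutions}
A {\em tile} $t$ is a labeled compact set $\supp t\seq\R^d$ equal to the
closure of its interior. A {\em patch} is a finite set of tiles with disjoint
interiors, and its support is the union of theirs. A {\em tiling} is a set of
tiles with disjoint interiors that covers $\R^d$. An interior point of a tile
lies in no other tile of the same tiling. Consequently, a tile of a tiling
$\T$ that meets the interior of the support of a patch $P\seq\T$ belongs
to $P$.

Let $B_r$ be the open ball of radius $r$ about the origin. We fix a finite set
$\A$ of {\em prototiles}, no two of which are translates of each other, and
place them so that their supports contain $B_{2\eta}$ for some $\eta>0$. The
tile $A+x$ has {\em type} $A$ and {\em center} $x$.

The linear map $\ph$ has all its eigenvalues outside the closed unit disk.
Thus $\|\ph^{-n}\|\to0$, and for each $\sigma>0$ the set $\ph^nB_\sigma$
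contains any given ball once $n$ is large. The substitution assigns to each
$A\in\A$ a patch $\om(A)$ of translated prototiles with support
$\ph(\supp A)$. We put $\om(A+x)=\om(A)+\ph x$ and apply $\om$ to patches and
tilings tile by tile. A patch $\om^n(t)$ is a {\em supertile} of order $n$;
its type is that of $t$.

The space $X$ consists of the tilings in which each patch is contained in a
supertile of order $n\ge1$. We assume the {\em finite pattern condition}: for
each $r$, the tilings of $X$ have only finitely many patches of diameter less
than $r$, up to translation. We also assume {\em admissibility}: each $A\in\A$
belongs to some $\T_A\in X$. Two tilings are close in the tiling metric if,
after a small translation, they share a patch covering a large ball about the
origin. It is standard \cite{Ro} that $X$ is compact, and that the translation
action and the map $\om:X\to X$ are continuous.

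Lemmas~\ref{lem-onto} and \ref{lem-max} are observations from \cite{CS}. We
include their proofs.

\begin{lemma}\label{lem-onto}
We have $\om(X)=X$. For $k\ge1$, the tiling space of $\om^k$ is $X$.
\end{lemma}

\begin{proof}
Let $P$ be a patch of a tiling in $X$, say $P\seq\om^n(A)+x$ with $n\ge1$.
Then $P$ is a patch of $\om^n(\T_A)+x\in\om(X)$. So the compact set $\om(X)$
is dense in $X$, and equals $X$. Hence $A\in\T_A$ lies in a supertile of any
prescribed order $j$, and $P$ lies in one of order $n+j$. Choosing $n+j$
divisible by $k$ gives the non-trivial inclusion in the second claim.
\end{proof}

\subsection{Minimal and maximal components}
Let $M(D,A)$ be the number of tiles of type $D$ in $\om(A)$. Thus
$D\preceq A$ means that $M^n(D,A)>0$ for some $n\ge0$, and $D,A$ are in the
same class if $D\preceq A\preceq D$. We use $\preceq$ and its strict version
$\prec$ for classes too. An {\em $\alpha$-tile} or {\em $\alpha$-supertile} is
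one whose type is in the class $\alpha$. Let $M_\alpha$ be the diagonal block
of $M$ on $\alpha$, and let $\rho_\alpha$ be its spectral radius. By
Lemma~\ref{lem-onto} we may replace $\om$ by a power and assume, as is done in
\cite{CS}, that each $M_\alpha$ is primitive or $[0]$; see
\cite[4.5]{LM}. In the first case we call $\alpha$ {\em primitive}. For such
a class $\om(Y_\alpha)\seq Y_\alpha$, and the Perron--Frobenius theorem gives
$c_1,c_2>0$ such that
\begin{equation}\label{eq-PF}
c_1\rho_\alpha^n\le\#\{\alpha\text{-tiles in }\om^n(A)\}\le c_2\rho_\alpha^n
\qquad(A\in\alpha,\ n\ge0).
\end{equation}

A minimal class $\beta$ is primitive, since $\beta$-supertiles consist of
$\beta$-tiles. The minimal component $X_\beta$ is the closed invariant set of
tilings all of whose patches lie in $\beta$-supertiles. It is indeed minimal:
a patch of a $\beta$-supertile has a translate in every $\beta$-supertile of
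some fixed order, and hence in every patch of a $\beta$-supertile that covers
a large enough ball. Let $X_{\min}$ be the union of the sets $X_\beta$. (By
Theorem A there are no other minimal sets, since each minimal set carries an
invariant probability measure.)

\begin{definition}\label{def-int}
A class $\alpha$ satisfies the {\em interior condition} if, for some
$A\in\alpha$ and $k\ge1$, the patch $\om^k(A)$ has a tile of type $A$ lying in
the interior of its support. Such a class is primitive.
\end{definition}

\begin{lemma}\label{lem-max}
A maximal class $\alpha$ satisfies the interior condition, and every orbit in
$Y_\alpha$ is dense in $Y_\alpha$.
\end{lemma}

\begin{proof}
By maximality, only $\alpha$-supertiles contain $\alpha$-tiles. Let
$A\in\alpha$. A patch of $\T_A$ covering a neighborhood of $\supp A$ lies in a
supertile of some type $A'\in\alpha$. Since $A'\preceq A$, it also lies in a
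supertile of type $A$. This is the interior condition.

Let $P$ be a patch of a tiling in $Y_\alpha$, large enough to contain an
$\alpha$-tile. It lies in an $\alpha$-supertile, so by primitivity it has a
translate in every $\alpha$-supertile of some order $n$. By
Lemma~\ref{lem-onto}, any $\T\in Y_\alpha$ is a union of supertiles of order
$n$, and one of them is an $\alpha$-supertile. So $\T$ contains a translate
of $P$.
\end{proof}

To treat all classes at once, put
\[
Z_\alpha=X\setminus\bigcup_{\beta\succ\alpha}Y_\beta,\qquad
V_\alpha=Y_\alpha\cap Z_\alpha .
\]
Both sets are invariant, $Z_\alpha$ is compact, and $V_\alpha$ is open in
$Z_\alpha$. For maximal $\alpha$ we have $Z_\alpha=X$ and $V_\alpha=Y_\alpha$,
so the next lemma is not needed for Theorems A and B.

\begin{lemma}\label{lem-Z}
Let $\alpha$ be any class.
\begin{enumerate}
\item[(i)] Each $\T\in Y_\alpha$ lies in $Y_\beta$ for some primitive class
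$\beta\succeq\alpha$.
\item[(ii)] $\om(Z_\alpha)=Z_\alpha$.
\item[(iii)] If $A\in\alpha$ is as in Definition~\ref{def-int}, then some
tiling in $Z_\alpha$ contains $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Write $\T=\om^N(\Sk)$ with $N=\#\A$. An $\alpha$-tile $t_0\in\T$ has
ancestors $t_j\in\om^{N-j}(\Sk)$, $1\le j\le N$, with $t_{j-1}\in\om(t_j)$.
Two of $t_0,\dots,t_N$ have the same type. Its class $\beta\succeq\alpha$ is
primitive, and $\T\in Y_\beta$ because $\om(Y_\beta)\seq Y_\beta$.

(ii) The definition of $\preceq$ gives $\om(Z_\alpha)\seq Z_\alpha$. By (i),
$X\setminus Z_\alpha$ is the union of the $Y_\beta$ with $\beta\succ\alpha$
primitive, so it too is mapped into itself. Now use $\om(X)=X$.

(iii) Let $A+z\in\om^k(A)$ be the interior tile, and put
$s=A+(I-\ph^k)^{-1}z$ and $F=\supp s$. Then $s\in\om^k(s)$ and
$F+B_\sigma\seq\ph^kF$ for some $\sigma>0$. The patches $\om^{kn}(s)$
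increase, and their supports exhaust $\R^d$ because
$\ph^{k(n+1)}F\supseteq F+\ph^{kn}B_\sigma$. Their union is a tiling in
$Z_\alpha$, and a translate of it contains $A$.
\end{proof}

\subsection{Invariant measures}
Measures are Borel, ``invariant'' refers to translations, and
$\mu(f)=\int f\,d\mu$. A measure is {\em ergodic} if each invariant Borel set
is null or has null complement. If $\mu$ is invariant and $\sigma$-finite,
then Tonelli's theorem gives, for Borel $f\ge0$ and bounded open $E\seq\R^d$,
\begin{equation}\label{eq-Ton}
\int\!\!\int_E f(\T-x)\,dx\,d\mu(\T)=\vol(E)\,\mu(f).
\end{equation}

On a locally compact separable metric space $V$, a {\em Radon measure} is one
that is finite on compact sets, or equivalently, locally finite. We use two
textbook facts \cite[Chapter IV]{Ba}. First, Radon measures correspond
bijectively to positive linear functionals on $C_c(V)$. Second, if
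$\sup_n\nu_n(K)<\infty$ for each compact $K$, then a subsequence of $(\nu_n)$
converges {\em vaguely}, that is, on each $f\in C_c(V)$, to a Radon measure
$\nu$. Along this subsequence $\nu(K)\ge\limsup\nu_n(K)$ for compact $K$, and
$\nu(U)\le\liminf\nu_n(U)$ for open $U$.

\section{Finite invariant measures}

\begin{proof}[Proof of Theorem A]
It suffices to find $\delta>0$ such that
\begin{equation}\label{eq-A}
\mu(X_{\min})\ge\delta\,\mu(X)
\quad\text{for every finite invariant measure }\mu .
\end{equation}
Indeed, applied to the restriction of $\mu$ to $X\setminus X_{\min}$, this
shows that the restriction is zero.

Let $W_r$ be the set of $\T\in X$ such that the patch of all tiles meeting
$B_r$ lies in some supertile of a minimal class. These sets are closed and
decrease to $X_{\min}$ as $r\to\infty$. There is $k$ such that every supertile
of order $k$ contains a tile of a minimal class. Let $L$ exceed the diameters
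of these supertiles. Since $X=\om^k(X)$, every tiling in $X$ has a tile of a
minimal class inside $B_L$.

Given $r$, choose $n$ with $B_r\seq\ph^nB_\eta$. Write any $\T\in X$ as
$\om^n(\Sk)$ with $\Sk\in X$. Let $t\in\Sk$ be a tile of a minimal class
inside $B_L$, with center $z$. For $x\in\ph^n(z+B_\eta)$ we have
$x+B_r\seq\ph^n(z+B_{2\eta})\seq\supp\om^n(t)$, and so $\T-x\in W_r$. Thus
\[
\vol\{x\in\ph^nB_L:\ \T-x\in W_r\}\ge\vol(\ph^nB_\eta)
\quad\text{for every }\T\in X .
\]
Integrating by (\ref{eq-Ton}) gives $\mu(W_r)\ge(\eta/L)^d\mu(X)$. Letting
$r\to\infty$ proves (\ref{eq-A}).
\end{proof}

\section{Infinite invariant measures}

Theorem B will be read off from the following result.

\begin{theorem}\label{th-main}
Let $\alpha$ satisfy the interior condition. Then $V_\alpha$ carries a
non-zero invariant Radon measure $\nu$, and every invariant Radon measure on
$V_\alpha$ is a multiple of $\nu$. The measure $\nu$ is ergodic.
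\end{theorem}

If $\alpha$ is not minimal, then $V_\alpha$ misses $X_{\min}$, so $\nu$ is
infinite by Theorem A.

\subsection{Visits to compact sets}
Fix $\alpha$ as in the theorem, and write $Z,V,\rho$ for
$Z_\alpha,V_\alpha,\rho_\alpha$. Recall that $\om(Z)=Z$ and $\om(V)\seq V$.
For $r>0$ let
\[
K_r=\{\T\in Z:\ \T\text{ has an $\alpha$-tile with center in }
\overline{B}_r\},\qquad K=K_\eta .
\]
These sets are compact, and their interiors in $Z$ increase to $V$. Each of
them is covered by finitely many translates of any other. So, for any $r>0$
and any invariant measure $\mu$ on $V$,
\begin{equation}\label{eq-K}
\mu\text{ is Radon}\iff\mu(K_r)<\infty,\qquad\quad \mu=0\iff\mu(K_r)=0 .
\end{equation}

\begin{lemma}\label{lem-visit}
{\rm(i)} Let $r>0$ and let $E\seq\R^d$ be bounded. There are $C,R>0$ such
that, for all $\Sk\in Z$ and $n\ge0$, the set
\[
\{x\in\ph^nE:\ \om^n(\Sk)-x\in K_r\}
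\]
has volume at most $C\rho^n$, and is empty unless an $\alpha$-tile of $\Sk$
meets $B_R$.

{\rm(ii)} Let $D\preceq\alpha$ be a prototile. There is $R'$ such that every
$\alpha$-tile of every $\Sk\in Z$ belongs to a patch of $\Sk$ of diameter at
most $R'$ containing a tile of type $D$.
\end{lemma}

\begin{proof}
We use the following consequence of the definition of $Z$: if $s$ is a tile of
a tiling in $Z$ and $\om^n(s)$ contains an $\alpha$-tile, then $s$ is an
$\alpha$-tile.

(i) Choose $R$ with $E+\ph^{-n}\overline{B}_r\seq B_R$ for all $n\ge0$. A
point of the set in question is within distance $r$ of the center of an
$\alpha$-tile of $\om^n(\Sk)$. That center lies in $\ph^nB_R$, so the tile
belongs to $\om^n(s)$ for an $\alpha$-tile $s\in\Sk$ meeting $B_R$. The number
of tiles meeting $B_R$ is bounded independently of $\Sk$. By (\ref{eq-PF}),
each such $s$ accounts for volume at most $c_2\rho^n\vol(B_r)$.

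(ii) By primitivity there is $j$ such that every $\alpha$-supertile of order
$j$ contains a tile of type $D$. Since $\Sk\in\om^j(Z)$, each $\alpha$-tile of
$\Sk$ belongs to such a supertile contained in $\Sk$.
\end{proof}

\subsection{Constructing the measure}
Take $A$, $k$ and an interior tile $t\in\om^k(A)$ of type $A$ as in
Definition~\ref{def-int}. Choose a continuous $\psi:\R^d\to[0,1]$ that equals
$1$ on $\ph^{-k}(\supp t)$ and has compact support in the interior of
$\supp A$. Choose $\T_0\in Z$ containing $A$, put $\T_n=\om^n(\T_0)\in V$, and
define measures $\nu_n$ on $V$ by
\[
\nu_n(f)=\rho^{-n}\int_{\R^d}\psi(\ph^{-n}x)\,f(\T_n-x)\,dx .
\]

\begin{lemma}\label{lem-exist}
A subsequence of $(\nu_n)$ converges vaguely to a non-zero invariant Radon
measure $\nu$ on $V$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem-visit}(i) with $E=\supp A$ gives $\sup_n\nu_n(K_r)<\infty$ for
every $r$. So a subsequence has a vague limit $\nu$.

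Let $n\ge k$. If $x$ is within distance $\eta$ of the center of an
$\alpha$-tile of $\om^{n-k}(t)\seq\T_n$, then $\psi(\ph^{-n}x)=1$ and
$\T_n-x\in K$. By (\ref{eq-PF}), $\nu_n(K)\ge c_1\rho^{-k}\vol(B_\eta)$. Hence
$\nu(K)>0$.

Let $v\in\R^d$, let $f\in C_c(V)$ vanish outside $K_r$, and put
$f_v(\T)=f(\T-v)$. A change of variable gives
\[
\nu_n(f_v)-\nu_n(f)=\rho^{-n}\int
\bigl[\psi(\ph^{-n}x-\ph^{-n}v)-\psi(\ph^{-n}x)\bigr]f(\T_n-x)\,dx .
\]
Since $\ph^{-n}v\to0$, the bracket tends to zero uniformly in $x$, and for
large $n$ it vanishes outside $\ph^n(\supp A)$. By Lemma~\ref{lem-visit}(i),
the integrand then vanishes outside a set of volume at most $C\rho^n$.
Therefore $\nu(f_v)=\nu(f)$.
\end{proof}

\subsection{Uniqueness and ergodicity}

\begin{proposition}\label{prop-minor}
There is $\delta>0$ such that $\mu(f)\ge\delta\,\mu(K)\,\nu(f)$ for every
invariant Radon measure $\mu$ on $V$ and every non-negative $f\in C_c(V)$.
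\end{proposition}

\begin{proof}
Take $C,R$ from Lemma~\ref{lem-visit}(i) with $E=B_1$ and $r=\eta$. Take $R'$
from Lemma~\ref{lem-visit}(ii) with $D=A$, and let $L=R+R'$. Fix $f$ and
$\ep>0$, and put $g=\max(f-\ep,0)\in C_c(V)$. We claim that, for all large $n$
and all $\T\in V$,
\begin{equation}\label{eq-key}
\nu_n(g)\cdot\vol\{x\in\ph^nB_1:\ \T-x\in K\}
\ \le\ C\int_{\ph^nB_L}f(\T-x)\,dx .
\end{equation}

Choose $\sigma>0$ with $\supp\psi+B_\sigma\seq\supp A$. Extended by zero, $f$
is uniformly continuous on $Z$. Let $n$ be so large that the values of $f$
differ by at most $\ep$ on any two tilings sharing a patch that covers
$\ph^nB_\sigma$.

Write $\T=\om^n(\Sk)$ with any $\Sk\in Z$. The volume in (\ref{eq-key}) is at
most $C\rho^n$, and we may assume that it is not zero. Then an $\alpha$-tile
of $\Sk$ meets $B_R$, so $\Sk$ has a tile $A+z$ inside $B_L$. Both
$\T-\ph^nz$ and $\T_n$ contain $\om^n(A)$. For $x\in\ph^n(\supp\psi)$ the
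patch $\om^n(A)-x$ covers $\ph^nB_\sigma$, whence
$f(\T-\ph^nz-x)\ge g(\T_n-x)$. Also $\ph^nz+x\in\ph^nB_L$ for these $x$.
Therefore
\[
\int_{\ph^nB_L}f(\T-x)\,dx\ \ge\ \int_{\ph^n(\supp\psi)}g(\T_n-x)\,dx
\ \ge\ \rho^n\nu_n(g),
\]
which proves (\ref{eq-key}).

Integrate (\ref{eq-key}) against $\mu$ using (\ref{eq-Ton}), and divide by
$\vol(\ph^nB_1)$. The result is $\nu_n(g)\,\mu(K)\le CL^d\mu(f)$. Let
$n\to\infty$ along the subsequence defining $\nu$, and then let $\ep\to0$.
This gives the proposition with $\delta=1/(CL^d)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-main}]
Existence is Lemma~\ref{lem-exist}. Let $\mu$ be an invariant Radon measure on
$V$. Since $\nu\ne0$, there is a largest $c\ge0$ such that
$\mu(f)\ge c\,\nu(f)$ for all non-negative $f\in C_c(V)$. The functional
$\mu'=\mu-c\nu$ is positive and invariant, so it is an invariant Radon
measure. Proposition~\ref{prop-minor} applied to $\mu'$ gives
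$\mu\ge(c+\delta\mu'(K))\nu$. By the choice of $c$ we have $\mu'(K)=0$, and so
$\mu=c\nu$ by (\ref{eq-K}).

If $W$ is an invariant Borel set, then the restriction of $\nu$ to $W$ is an
invariant Radon measure, hence equals $c\nu$ for some $c$. If $c=0$ then $W$
is null, and otherwise its complement is null.
\end{proof}

\begin{proof}[Proof of Theorem B]
By Lemma~\ref{lem-max}, Theorem~\ref{th-main} applies, with
$V_\alpha=Y_\alpha$. By the same lemma, the translates of any non-empty open
set $O\seq Y_\alpha$ cover $Y_\alpha$, so finitely many of them cover any
given compact subset. Hence $\nu(O)>0$, and every relatively compact open
neighborhood in $Y_\alpha$ has positive finite $\nu$-measure. For the same
reason, an invariant measure carried by $Y_\alpha$ and finite on some such $O$
is Radon on $Y_\alpha$. It is therefore a multiple of $\nu$.
\end{proof}

\subsection{Measures that are positive and finite on a cylinder}
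For $D\in\A$ and an invariant measure $\mu$, let
\[
U_D=\{\T\in X:\ D+x\in\T\text{ for some }x\in B_\eta\},\qquad
y_\mu(D)=\frac{\mu(U_D)}{\vol(B_\eta)}\in[0,\infty].
\]
In \cite{CS} the number $y_\mu(D)$ is denoted $\mu^T(C_D)$, the transverse
measure of the cylinder of $D$. We work with the invariant measures
themselves, and use the convention $0\cdot\infty=0$.

For every non-empty bounded open set $E\seq\R^d$,
\begin{equation}\label{eq-int}
\int\#\{x\in E:\ D+x\in\T\}\,d\mu(\T)=y_\mu(D)\vol(E).
\end{equation}
Indeed, as a function of the Borel set $E$, the left side is a
translation-invariant measure, with value $\mu(U_D)$ at $E=B_\eta$. If this
value is finite, the measure is a multiple of Lebesgue measure. Otherwise it
is infinite on all non-empty open sets.

We also have $K_{\eta/2}\seq V\cap\bigcup_{D\in\alpha}U_D\seq K_\eta$. By
(\ref{eq-K}), an invariant measure $\mu$ on $V$ is therefore Radon exactly
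when $y_\mu|_\alpha$ is finite, and is zero exactly when $y_\mu|_\alpha=0$.

\begin{definition}[cf.\ \cite{CS}]
Let $\alpha$ be primitive. Let $\J$ be the set of prototiles $D$ such that
$D\preceq\beta\prec\alpha$ for some class $\beta$ with
$\rho_\beta\ge\rho_\alpha$, and let
$\I=\{D: D\preceq\alpha\}\setminus\J$. The restriction $M_\I$ of $M$ to $\I$
is block triangular, and $\rho_\alpha$ is a simple eigenvalue of it, larger in
modulus than all the others. Define $y_\alpha\in[0,\infty]^\A$ to be $\infty$
on $\J$, zero outside $\I\cup\J$, and equal on $\I$ to the
$\rho_\alpha$-eigenvector of $M_\I$ whose entries sum to $1$.
\end{definition}

\begin{theorem}\label{th-class}
{\rm(i)} If $\alpha$ satisfies the interior condition, then exactly one
invariant measure $\mu_\alpha$ carried by $Y_\alpha$ satisfies
$y_{\mu_\alpha}=y_\alpha$. It is $\sigma$-finite and ergodic.

{\rm(ii)} Suppose that all primitive non-minimal classes satisfy the interior
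condition. Let $\mu$ be an ergodic invariant measure with
$0<y_\mu(D)<\infty$ for some $D$ in a non-minimal class. Then $\mu$ is a
multiple of $\mu_\alpha$ for some primitive non-minimal class $\alpha$.
\end{theorem}

\begin{proof}
(i) Let $\nu$ be the measure constructed above, and let $y=y_\nu$. We show in
three steps that $y$ is a positive multiple of $y_\alpha$.

{\em Step 1: $My=\rho y$, and $y$ is positive on $\alpha$.} The image
$\om_*\nu$ is an invariant measure on $V$. For every $\T$ and $D$,
\[
\#\{x\in B_\eta: D+x\in\om(\T)\}=
\sum_{A'\in\A}\ \sum_{v:\,D+v\in\om(A')}
\#\{x\in\ph^{-1}(B_\eta-v): A'+x\in\T\}.
\]
So (\ref{eq-int}) gives $y_{\om_*\nu}=|\det\ph|^{-1}My$. This vector is finite
on $\alpha$, because $y$ is finite on $\alpha$ and vanishes on the classes
above $\alpha$. Thus $\om_*\nu$ is Radon, and Theorem~\ref{th-main} yields
$My=\lambda y$ for some $\lambda>0$. Then $y|_\alpha$ is a non-zero
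non-negative eigenvector of the primitive matrix $M_\alpha$. Hence it is
positive and $\lambda=\rho$.

{\em Step 2: the entries outside $\J$.} Suppose that $\psi(\ph^{-n}x)>0$ and
$\T_n-x\in U_D$. Then $x$ is within $\eta$ of the center of a tile of type $D$
in $\T_n$, and this tile belongs to $\om^n(A)$ since $x\in\supp\om^n(A)$.
Hence $\nu_n(U_D)\le\rho^{-n}M^n(D,A)\vol(B_\eta)$. As $U_D$ is open,
\[
y(D)\le\sup_n\rho^{-n}M^n(D,A).
\]
In particular $y$ vanishes outside $\I\cup\J$. Note that $D\preceq D'\in\J$
implies $D\in\J$. So for $D\in\I$ we have $M^n(D,A)=M_\I^n(D,A)=O(\rho^n)$,
and $y|_\I$ is finite. For the same reason, Step 1 gives
$M_\I\,y|_\I=\rho\,y|_\I$.

{\em Step 3: the entries in $\J$.} Let $\beta\prec\alpha$ with
$\rho_\beta\ge\rho$, and let $w>0$ be a left Perron eigenvector of $M_\beta$.
Choose $D\in\beta$ and $n$ with $M^n(D,A)>0$. From $M^ny=\rho^ny$ we get
\[
\rho^n\langle w,y|_\beta\rangle\ \ge\
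\rho_\beta^n\langle w,y|_\beta\rangle+w(D)M^n(D,A)\,y(A).
\]
The last term is positive, so $y(D')=\infty$ for some $D'\in\beta$. The
equations $M^jy=\rho^jy$, $j\ge0$, now show that $y$ is infinite at every
prototile $\preceq D'$. Hence $y=\infty$ on $\J$.

Thus a multiple $\mu_\alpha$ of $\nu$ has $y_{\mu_\alpha}=y_\alpha$, and it is
$\sigma$-finite and ergodic. Let $\mu$ be any invariant measure carried by
$Y_\alpha$ with $y_\mu=y_\alpha$. For $\beta\succ\alpha$, the set $Y_\beta$ is
a countable union of translates of the $\mu$-null sets $U_D$, $D\in\beta$. So
$\mu$ is carried by $V_\alpha$, where it is Radon. By Theorem~\ref{th-main},
$\mu=\mu_\alpha$.

(ii) Let $\alpha$ be maximal among the classes $\beta\succeq D$ with
$\mu(Y_\beta)>0$; the class of $D$ is one of these. By ergodicity $\mu$ is
carried by $V_\alpha$. In particular $V_\alpha\ne\emptyset$, so $\alpha$ is
primitive by Lemma~\ref{lem-Z}(i). It is not minimal, so it satisfies the
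interior condition. By Lemma~\ref{lem-visit}(ii), finitely many translates of
$U_D$ cover the set $K$ associated with $\alpha$. Thus $\mu(K)<\infty$, and
Theorem~\ref{th-main} applies.
\end{proof}

\section{Examples and concluding remarks}

In both examples the prototiles are unit squares labeled $0$ and $1$, the
expansion is $\ph=3I$, and $\om(0)$ is the $3\times3$ block of zeros. The
class $\{0\}$ is minimal and $\alpha=\{1\}$ is maximal.

\begin{example}[Sierpi\'nski carpet, from \cite{CS}]
Let $\om(1)$ have a $0$ in the middle and $1$ in the other eight places. Then
$\rho_\alpha=8<9$, so $y_\alpha(0)=\infty$ and $y_\alpha(1)=1$. The measure of
Theorem B is a limit of weighted orbit integrals over squares of area $9^n$,
divided by $8^n$.
\end{example}

\begin{example}\label{ex-stripes}
Let
\[
\om(1)=\begin{array}{|c|c|c|}\hline 1&0&1\\ \hline 1&0&1\\ \hline 1&0&1\\
\hline\end{array}\ .
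\]
The patch $\om^2(1)$ has an interior tile of type $1$, so the construction in
Lemma~\ref{lem-Z}(iii) shows that $\om$ is admissible. Every tiling in $X$ has
the period $(0,1)$. Hence $\om(\T+(0,\frac13))=\om(\T)$, and every tiling has
at least three preimages. The recognizability assumed in \cite[Section 5]{CS}
fails here, as does the non-periodic border condition. Theorems B and
\ref{th-class} still apply, with $\rho_\alpha=6$.
\end{example}

\subsection{Concluding remarks}
\begin{enumerate}
\item[1.] When $\om$ is primitive, $Y_\alpha=X$ is compact, and Theorem B
reduces to the known unique ergodicity of primitive substitution tiling
systems \cite{So}.
\item[2.] The finite pattern condition was used only through the compactness
of $X$. The proofs of Theorems A and B use no information about the measure of
tile boundaries, and the only spectral input is the estimate (\ref{eq-PF}) for
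a single primitive block.
\end{enumerate}

\end{document}
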